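\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Boggio--Hadamard problem on ellipsoids for all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the Dirichlet problem for $(-\Delta)^s$, $s>1$, preserves positivity on ellipsoids. We prove that it fails to do so on sufficiently flat ellipsoids, for every $s>1$ and in every dimension $d\ge2$. This answers a question of Abatangelo, Jarohs and Salda\~na, who reached $s<\sqrt3+3/2$. We also show that any ellipsoid other than a ball loses positivity for all large $s$. In the plane, the axis ratio at which positivity is first lost exceeds $1$ by an amount comparable to $1/s$ for $s\ge2$. The proofs rest on the decomposition into one-dimensional kernels that Carrillo and Shu used for anisotropic interaction energies. It reduces the question to one about orthogonal polynomials on the sphere.
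\end{abstract}

\maketitle

\section{Introduction}

This work is concerned with the sign of solutions to the Dirichlet problem
\begin{equation}\label{Dir}
(-\Delta)^s u=f\quad\text{in }E,\qquad u=0\quad\text{in }\R^d\setminus E,
\end{equation}
where $d\ge2$, $s>1$ is a real number, and $E$ is the ellipsoid
\begin{equation}\label{E}
E=\Big\{x\in\R^d:\ \sum_{i=1}^d\frac{x_i^2}{a_i^2}<1\Big\},\qquad 1=a_1\le a_2\le\dots\le a_d .
\end{equation}
The normalization $a_1=1$ is harmless by scaling. For $f\in L^2(E)$, the solution is the unique $u\in H^s(\R^d)$ that vanishes outside $E$ and satisfies the equation in $E$ in the sense of distributions. For integer $s$ this is the polyharmonic Dirichlet problem, and $s=2$ describes the clamped plate. We ask for which pairs $(E,s)$ the following holds:
\begin{equation*}
\text{{\bf (P)}: the solution of \eqref{Dir} is nonnegative whenever $f\in L^2(E)$ is nonnegative.}
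\end{equation*}
Equivalently, the Green function of $E$ is nonnegative.

Our main tool comes from the work of Carrillo and Shu \cite{CS} on minimizers of anisotropic Riesz energies. They write the kernel as a superposition of one-dimensional kernels, weighted by the angular part of its Fourier transform. Every one-dimensional projection of a suitable profile on an ellipsoid has the same shape, so the generated potential can be computed direction by direction. Analytic continuation in the exponent then carries the result to more singular kernels. They use this to show that one particular profile has a quadratic potential. We apply it to the hypersingular kernel of $(-\Delta)^s$, to polynomial multiples of every degree, and to profiles that are one power too singular at the boundary.

We first review what is known about {\bf (P)}. It holds in every domain if $s\le1$. It holds in balls for all $s$, by Boggio's formula \cite{Bog} and its fractional version \cite{DG,AJSball}. Boggio and Hadamard expected it to hold for the clamped plate in convex domains. This was disproved by Duffin \cite{Duf} for a strip and by Garabedian \cite{Gar} for an eccentric ellipse; see \cite{GGS} for the history. Shapiro and Tegmark \cite{ST} found a polynomial counterexample in an ellipse for $s=2$, and Sweers \cite{Swe} treated $s=3$ and $s=4$. In the other direction, {\bf (P)} survives small perturbations of the disk for each fixed integer $s$ \cite{GS}, and of the ball for $s=2$ \cite{GRo}.

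For noninteger $s$, Abatangelo, Jarohs and Salda\~na \cite{AJSloss} disproved positivity on disconnected sets when the integer part of $s$ is odd. In \cite{AJS}, which is the closest work to ours, they showed that {\bf (P)} fails on eccentric ellipsoids for $1<s<\sqrt3+3/2$. Their solution is the torsion function times a quadratic polynomial. They expected counterexamples on ellipsoids for larger $s$ as well and left this open. To our knowledge it has remained open, even for general integer $s$. We now describe our results, which settle it.

In Section \ref{sec_poly} we use the one-dimensional decomposition to solve \eqref{Dir} for polynomial data, and to construct a Poisson operator for $E$. In Section \ref{sec_crit} we prove that {\bf (P)} is equivalent to the positivity of this operator (Proposition \ref{prop_equiv}). Its normal derivative is an explicit expression in the orthogonal polynomials on the unit sphere whose weight is the symbol of the operator. So {\bf (P)} can be tested on boundary data instead of right-hand sides. The gain is that boundary data of degree at most five suffice for all $s$.

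Sections \ref{sec_flat} and \ref{sec_large} contain the negative results.
\begin{itemize}
\item (Theorem \ref{thm_flat}) Let $a_2=\dots=a_d$. For every $s>1$ and $d\ge2$, {\bf (P)} fails if $a_d$ is large enough. For $s\ge2$ it fails as soon as $a_d\ge1+C_d/s$.
\item (Theorem \ref{thm_large}) If $E$ is any ellipsoid other than a ball, then {\bf (P)} fails for all sufficiently large $s$.
\end{itemize}
In both cases there is a polynomial $f$, strictly positive on $\overline E$, whose solution changes sign. Section \ref{sec_pos} shows that the scale $1/s$ is the correct one in the plane.
\begin{itemize}
\item (Theorem \ref{thm_pos}) There is an absolute constant $c>0$ such that {\bf (P)} holds for $d=2$, every $s>1$, and $a_2\le1+c/s$.
\end{itemize}

We do not determine the exact critical axis ratio. We also do not prove the analogue of Theorem \ref{thm_pos} for $d\ge3$, since our argument uses a factorization of the symbol that is special to the plane.

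\section{One-dimensional decomposition and polynomial solutions}\label{sec_poly}

Let $B$ be the open unit ball, $S=\partial B$, and
\[
\rho(x)=1-|x|^2,\qquad \nu=s+\frac d2 .
\]
The change of variables $x_i\mapsto x_i/a_i$ turns \eqref{Dir} into
\begin{equation}\label{DirB}
Lu=f\ \text{ in }B,\quad u=0\ \text{ outside }B,\qquad\text{where}\quad \widehat{Lu}=\Psi\hat u,\quad \Psi(\xi)=\Big(\sum_i\frac{\xi_i^2}{a_i^2}\Big)^s .
\end{equation}
We work with \eqref{DirB} from now on. The standard formulas that we use are collected in Appendix \ref{app}.

\subsection{Profiles and their projections}

Let $\cH_j$ be the space of homogeneous polynomials of degree $j$. For $Y\in\cH_j$ and $\mu>0$ we set
\begin{equation}\label{Q}
Q_\mu Y=\sum_{k\ge0}\frac{(-\rho)^k\Delta^kY}{4^k\,k!\,(\mu+1)_k}.
\end{equation}
This polynomial has degree at most $j$ and equals $Y$ on $S$. Hobson's formula \eqref{hobson} gives the Rodrigues representation
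\begin{equation}\label{rod}
\rho_+^\mu\,Q_\mu Y=\frac{(-1)^j}{2^j(\mu+1)_j}\,Y(\nabla)\rho_+^{\mu+j}.
\end{equation}
Hence $Q_\mu Y$ is orthogonal in $L^2(B,\rho^\mu)$ to all polynomials of degree less than $j$. By counting dimensions, $Q_\mu\cH_0\oplus\dots\oplus Q_\mu\cH_n$ is the space of polynomials of degree at most $n$. These facts are classical \cite{DX}. From \eqref{rod} and \eqref{FTrho} we get, for $r>0$ and $\theta\in S$,
\begin{equation}\label{FT}
\widehat{\rho_+^\mu Q_\mu Y}(r\theta)=(2\pi)^{d/2}2^\mu\Gamma(\mu+1)\,(-i)^j\,Y(\theta)\,\frac{J_{j+\mu+d/2}(r)}{r^{\mu+d/2}} .
\end{equation}
Thus the projection of $\rho_+^\mu Q_\mu Y$ onto the line $\R\theta$ is a fixed one-dimensional profile multiplied by $Y(\theta)$.

The next lemma computes the action of $L$ on these profiles. We write $C_j^\nu$ for the Gegenbauer polynomials, with $C_{-1}^\nu=0$.

\begin{lemma}\label{lem_L}
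There is a constant $c_s>0$, depending only on $s$ and $d$, such that for every $Y\in\cH_j$ we have, as distributions in $B$,
\begin{align}
L(\rho_+^sQ_sY)(x)&=c_s\int_S\Psi(\theta)Y(\theta)\,C_j^\nu(x\cdot\theta)\rd\theta,\label{L1}\\
L(\rho_+^{s-1}Q_{s-1}Y)(x)&=-\frac{c_s}{2s}\int_S\Psi(\theta)Y(\theta)\,(C_{j-1}^\nu)'(x\cdot\theta)\rd\theta.\label{L2}
\end{align}
\end{lemma}

\begin{proof}
We start in one dimension. For $j\ge-1$ and $\phi\in C_c^\infty(-1,1)$ we claim that
\begin{equation}\label{1D}
\int_0^\infty r^{\nu-1}J_{j+\nu}(r)\int_\R\phi(t)\cos\Big(rt-\frac{j\pi}2\Big)\rd t\rd r=2^{\nu-1}\Gamma(\nu)\int_\R\phi\,C_j^\nu\rd t
\end{equation}
for every $\nu>1/2$. For $1/2<\nu<3/2$ this follows from \eqref{WS}. The inner integral on the left is a Schwartz function of $r$. Moreover, Poisson's integral gives $|J_{j+\nu}(r)|\le Cr^{j+\Re\nu}$, locally uniformly in $\Re\nu>1/2$. So both sides are holomorphic in this half-plane, and \eqref{1D} follows by analytic continuation.

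Now let $\varphi\in C_c^\infty(B)$, and let $\varphi_\theta(t)$ be its integral over the hyperplane $x\cdot\theta=t$. Then $\varphi_\theta\in C_c^\infty(-1,1)$. For a bounded, compactly supported $u$, polar coordinates give
\[
\langle Lu,\varphi\rangle=(2\pi)^{-d}\int_S\Psi(\theta)\int_0^\infty r^{2\nu-1}\hat u(r\theta)\int_\R\varphi_\theta(t)e^{irt}\rd t\rd r\rd\theta .
\]
Insert \eqref{FT} and average over $\theta\mapsto-\theta$. This replaces $(-i)^je^{irt}$ by $\cos(rt-j\pi/2)$. For $\mu=s$, the integral in $r$ is the left-hand side of \eqref{1D} with $\phi=\varphi_\theta$. We obtain \eqref{L1} with $c_s=(2\pi)^{-d/2}2^{s+\nu-1}\Gamma(s+1)\Gamma(\nu)$.

For $\mu=s-1$, the constant in \eqref{FT} is divided by $2s$ and the radial factor becomes $r^\nu J_{j-1+\nu}(r)$. We use
\[
r\cos(rt-j\pi/2)=-\partial_t\cos(rt-(j-1)\pi/2)
\]
and integrate by parts in $t$. Then \eqref{1D}, with index $j-1$ and $\phi=\varphi_\theta'$, gives \eqref{L2}.
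\end{proof}

By \eqref{FT}, $\rho_+^sp\in H^s(\R^d)$ for every polynomial $p$. By \eqref{L1}, the map
\[
Tp=L(\rho_+^sp)|_B
\]
sends polynomials to polynomials and does not raise the degree. The space $C_c^\infty(B)$ is dense among the $H^s$ functions supported in $\overline B$, as one sees by dilating and mollifying. Hence $\int_B\rho^sp\,Tp=(2\pi)^{-d}\int\Psi|\widehat{\rho_+^sp}|^2>0$ for real $p\neq0$, and $T$ is bijective. Therefore the solution of \eqref{DirB} with polynomial data $f$ is
\begin{equation}\label{sol}
u=\rho_+^s\,T^{-1}f .
\end{equation}

\begin{remark}
Polynomial solutions of this form are not new. See \cite{DKK} for balls, \cite{AJS} for ellipsoids, and \cite{Wil} for elliptical cracks. The combination of a Bessel integral with continuation in the exponent also appears in \cite{FMMRSV}, for $j=0$. What we need in addition is \eqref{L2} and the duality \eqref{dual} below.
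\end{remark}

\subsection{The Poisson operator}

Let $\Pi_j$ be the orthogonal projection in $L^2(S,\Psi\rd\theta)$ onto the polynomials of degree at most $j$ that are orthogonal to all polynomials of lower degree. Since $\Psi$ is even, $\Pi_jg$ has parity $(-1)^j$. It is therefore the restriction of a unique element of $\cH_j$, which we also denote by $\Pi_jg$. For a polynomial $g$ on $S$ we define the finite sums
\begin{equation}\label{P}
Pg=\sum_jQ_{s-1}\Pi_jg,\qquad \Lambda g=\sum_jj(j+2\nu-2)\,\Pi_jg .
\end{equation}
We write $Pp$ for $P(p|_S)$ when $p$ is a polynomial on $\R^d$.

\begin{lemma}\label{lem_P}
Let $g$ and $p$ be polynomials. Then $Pg=g$ on $S$, and
\begin{align}
L(\rho_+^{s-1}Pg)&=0\quad\text{in }B,\label{harm}\\
2s\,\partial_rPg&=\Lambda g+\Delta_Sg\quad\text{on }S,\label{DtN}\\
\int_B\rho^{s-1}\,Pg\;Tp\rd x&=c_s\omega\int_S\Psi\,g\,p\rd\theta,\qquad \omega=\int_B\rho^{s-1}\rd x .\label{dual}
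\end{align}
Here $\Delta_S$ is the Laplace--Beltrami operator of $S$.
\end{lemma}

\begin{proof}
The boundary values are clear. The function $\theta\mapsto(C_{j-1}^\nu)'(x\cdot\theta)$ is a polynomial of degree less than $j$, so \eqref{harm} follows from \eqref{L2}. For $Y\in\cH_j$, formula \eqref{Q} gives on $S$
\[
2s\,\partial_rQ_{s-1}Y=2sjY+\Delta Y=j(j+2s+d-2)Y+\Delta_SY .
\]
Summing over $Y=\Pi_jg$ proves \eqref{DtN}.

For \eqref{dual}, we first show that for $Z\in\cH_i$ and $\theta\in S$,
\begin{equation}\label{ridge}
\int_B\rho^{s-1}Q_{s-1}Z(x)\,C_j^\nu(x\cdot\theta)\rd x=\begin{cases}\omega Z(\theta)&\text{if $j-i$ is even and nonnegative,}\\0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{rod}, the integral vanishes for $i>j$. For $i\le j$, integration by parts and \eqref{geg} show that it equals
\[
Z(\theta)\,\frac{(\nu)_i}{(s)_i}\int_B\rho^{s-1+i}\,C_{j-i}^{\nu+i}(x_1)\rd x .
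\]
Put $\lambda=\nu+i-1$. The marginal of $\rho_+^{s-1+i}$ in $x_1$ is proportional to $(1-x_1^2)^{\lambda-1/2}$. By \eqref{geg}, the mean of $C_n^{\lambda+1}$ for this weight is $1$ for even $n$ and $0$ for odd $n$. Finally $\int_B\rho^{s-1+i}=\omega(s)_i/(\nu)_i$ by \eqref{FTrho}. This proves \eqref{ridge}.

By linearity we may take $p=Q_sY$ with $Y\in\cH_j$. By \eqref{L1} and \eqref{ridge}, the left-hand side of \eqref{dual} is
\[
c_s\omega\int_S\Psi\,Y\sum_{i\le j,\ j-i\text{ even}}\Pi_ig\rd\theta .
\]
The omitted terms $\Pi_ig$ are orthogonal to $Y$, by degree or by parity. So this equals $c_s\omega\int_S\Psi Yg$.
\end{proof}

\section{A boundary criterion for positivity}\label{sec_crit}

\begin{proposition}\label{prop_equiv}
The following are equivalent:
\begin{itemize}
\item[(i)] {\bf (P)} holds.
\item[(ii)] The solution of \eqref{DirB} is nonnegative for every polynomial $f$ that is strictly positive on $\overline B$.
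\item[(iii)] $Pg\ge0$ in $B$ for every polynomial $g$ that is nonnegative on $S$.
\end{itemize}
\end{proposition}

The implication (iii)$\Rightarrow$(i) is a polynomial version of Hadamard's variational formula for dilations. For the biharmonic operator, this route to positivity is used in \cite{HJS}.

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $g\ge0$ on $S$. For $f$ as in (ii), \eqref{sol} shows that $T^{-1}f\ge0$ on $\overline B$. Then \eqref{dual} gives $\int_B\rho^{s-1}Pg\,f\ge0$. By Weierstrass' theorem this extends to all continuous $f\ge0$, so $Pg\ge0$.

Assume (iii). For every polynomial $f\ge0$ on $B$, \eqref{dual} gives $\int_S\Psi g\,T^{-1}f\ge0$ for all polynomials $g\ge0$ on $S$. Hence
\begin{equation}\label{bdry}
T^{-1}f\ge0\ \text{ on }S,\qquad\text{and so}\qquad PT^{-1}f\ge0\ \text{ in }B .
\end{equation}
Next let $f$ be any polynomial, $p=T^{-1}f$ and $u=\rho_+^sp$. Then
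\[
x\cdot\nabla u=\rho_+^{s-1}\big(\rho\,x\cdot\nabla p-2s|x|^2p\big).
\]
The bracket equals $-2sp$ on $S$. A polynomial that vanishes on $S$ is divisible by $\rho$, so $x\cdot\nabla u+2s\rho_+^{s-1}Pp=\rho_+^s\tilde p$ for a polynomial $\tilde p$. By homogeneity of $\Psi$, we have $L(x\cdot\nabla u)=(x\cdot\nabla+2s)f$ in $B$. Together with \eqref{harm}, this identifies $\tilde p$ and gives
\begin{equation}\label{dil}
x\cdot\nabla(\rho^sT^{-1}f)=\rho^sT^{-1}(x\cdot\nabla f+2sf)-2s\rho^{s-1}PT^{-1}f\quad\text{in }B .
\end{equation}

Now let $f\ge0$ on $B$ and fix $x\in B\setminus\{0\}$. For $|x|\le r\le1$ put
\[
f_r(y)=r^{2s}f(ry),\qquad U(r)=(\rho^sT^{-1}f_r)(x/r).
\]
Since $r\partial_rf_r=(y\cdot\nabla+2s)f_r$, formulas \eqref{dil} and \eqref{bdry} give
\[
rU'(r)=2s\,(\rho^{s-1}PT^{-1}f_r)(x/r)\ge0 .
\]
As $U(|x|)=0$, we conclude that $u(x)=U(1)\ge0$. Finally, nonnegative polynomials are dense among the nonnegative functions in $L^2(B)$, and the solution operator is bounded on $L^2(B)$. This proves (i).
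\end{proof}

\begin{corollary}\label{cor_test}
Let $g\ge0$ be a polynomial on $S$ that vanishes at $e_1$ together with its first and second derivatives. If $\Lambda g(e_1)>0$, then {\bf (P)} fails. More precisely, there is a polynomial $f$, strictly positive on $\overline E$, for which the solution of \eqref{Dir} changes sign.
\end{corollary}

\begin{proof}
We have $Pg(e_1)=0$, and $\partial_rPg(e_1)>0$ by \eqref{DtN}. So $Pg(re_1)<0$ for $r<1$ close to $1$, and (ii) fails for some $f$. The corresponding solution is also positive somewhere, because $\int fu>0$.
\end{proof}

\section{Loss of positivity on flat ellipsoids}\label{sec_flat}

In this section $a_2=\dots=a_d=1/\eps$ with $0<\eps<1$.

\begin{theorem}\label{thm_flat}
Let $d\ge2$.
\begin{itemize}
\item[1.] For every $s>1$ there is $\eps_0>0$ such that {\bf (P)} fails for all $\eps<\eps_0$.
\item[2.] There is a constant $C_d$ such that {\bf (P)} fails whenever $s\ge2$ and $1/\eps\ge1+C_d/s$.
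\end{itemize}
\end{theorem}

We apply Corollary \ref{cor_test} to the single quartic
\[
g=y^2,\qquad y=1-\theta_1^2 .
\]
Put $\kappa=1-\eps^2$ and $q=1-\kappa y$, so that $\Psi=q^s$ on $S$. For $A>0$, let $\mathbb E_A$ be the mean for the probability measure on $(0,1)$ proportional to
\begin{equation}\label{wA}
y^{A-1}(1-y)^{-1/2}q^s\rd y .
\end{equation}
The law of $y$ under the normalized measure $\Psi\rd\theta$ corresponds to $A=\alpha:=(d-1)/2$. We define
\[
M_k(A)=\mathbb E_A\big[(y/q)^k\big],\qquad n=(s-1)\kappa,\qquad \Phi(A)=nM_2(A)-AM_1(A),
\]
and we write $\delta^2F=F(\alpha+2)-2F(\alpha+1)+F(\alpha)$.

\begin{lemma}\label{lem_Phi}
$\Lambda g(e_1)$ has the same sign as $\delta^2\Phi$. Moreover, for $k\ge0$,
\begin{equation}\label{rec}
(A+k)(M_k-\eps^2M_{k+1})-\tfrac12M_{k+1}-(n-k\kappa)(M_{k+1}-\eps^2M_{k+2})=0 .
\end{equation}
\end{lemma}

\begin{proof}
To get \eqref{rec}, integrate the derivative of $y^{A+k}(1-y)^{1/2}q^{s-1-k}$ over $(0,1)$ and use $(1-y)/q=1-\eps^2y/q$.

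The average of a polynomial over the sets $\{\theta_1=\text{const}\}\cap S$ is a polynomial in $\theta_1$ of no higher degree. Hence $\Pi_0g$, $\Pi_2g$ and $\Pi_4g$ are the components of $y^2$ along the orthogonal polynomials in $y$ for $\mathbb E_\alpha$, and the other $\Pi_jg$ vanish. The corresponding eigenvalues of $\Lambda$ are $0$, $4\nu$ and $8(\nu+1)$. Thus
\[
\Lambda g=8(\nu+1)g-4(\nu+2)(\Pi_0+\Pi_2)g-4\nu\,\Pi_0g .
\]
Let $m_k=\mathbb E_\alpha[y^k]$. Then $\Pi_0g=m_2$, and $(\Pi_0+\Pi_2)g$ takes the value $(m_2^2-m_1m_3)/(m_2-m_1^2)$ at $y=0$. Therefore
\begin{equation}\label{Lg}
\Lambda g(e_1)=\frac{4m_1m_2}{m_2-m_1^2}\Big((\nu+2)\frac{m_3}{m_2}-2(\nu+1)\frac{m_2}{m_1}+\nu m_1\Big)=\frac{4m_1m_2}{m_2-m_1^2}\,\delta^2\chi,
\end{equation}
where $\chi(A)=(A+s+\frac12)\mathbb E_A[y]$.

Integrating the derivative of $y^A(1-y)^{1/2}q^s$ and using $\kappa(1-y)=q-\eps^2$ gives $\chi=A+s\eps^2M_1$. The case $k=0$ of \eqref{rec} reads $(n+\frac12)M_1=A+\eps^2\Phi$. Hence
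\[
\delta^2\chi=\frac{s\,\eps^4}{n+1/2}\,\delta^2\Phi ,
\]
and the lemma follows from \eqref{Lg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flat}, item 1]
We show that $\delta^2\Phi>0$ for small $\eps$. Note that $1-y\le q\le1$, and that $q\to1-y$ as $\eps\to0$.

Assume first $s>3/2$. By dominated convergence,
\[
M_1\to\frac{A}{s-1/2},\qquad M_2\to\frac{A(A+1)}{(s-1/2)(s-3/2)} .
\]
So $\Phi$ tends to a quadratic polynomial in $A$, and
\begin{equation}\label{lim}
\lim_{\eps\to0}\delta^2\Phi=\frac{2(s-1)}{(s-1/2)(s-3/2)}-\frac{2}{s-1/2}=\frac1{(s-1/2)(s-3/2)}>0 .
\end{equation}

Assume now $1<s\le3/2$. Then $M_1$ stays bounded, while
\[
I_\eps=\int_0^1(1-y)^{-1/2}q^{s-2}\rd y\to\infty .
\]
The function $(1-y^{A+1})(1-y)^{-1/2}q^{s-2}$ is bounded by $C(1-y)^{s-3/2}$, which is integrable. Hence $M_2(A)/I_\eps\to1/\beta(A,b)$, where $b=s+\frac12$ and $\beta$ is the Beta function. Using $\beta(A+1,b)=\beta(A,b)A/(A+b)$, we find
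\[
\lim_{\eps\to0}\frac{\delta^2\Phi}{I_\eps}=(s-1)\,\frac{b(b-1)}{\alpha(\alpha+1)\beta(\alpha,b)}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flat}, item 2]
We first show that $\delta^2\Phi>0$ whenever $n\ge n_0(d)$. Let $n\ge8$ and $A\in\{\alpha,\alpha+1,\alpha+2\}$. All constants below depend only on $d$.

Since $s-1\ge8$, we have $q^{s-k}\le e^{-ny/2}$ for $k\le4$. Since $s\kappa\le2n$, we have $q^s\ge1/2$ for $y\le1/(4n)$. Inserting these bounds in \eqref{wA} shows that
\[
u_k:=n^kM_k\le C\qquad\text{for }k\le4 .
\]
Multiplying \eqref{rec} by $n^k$ gives, for $k\le2$,
\[
u_{k+1}=(A+k)u_k+\frac1n\Big[\eps^2u_{k+2}-\Big((A+k)\eps^2+\frac12-k\kappa\Big)u_{k+1}\Big]+O(n^{-2}).
\]
In particular $u_k=(A)_k+O(1/n)$ for $k\le3$. For $k=0,1$ the square bracket therefore equals $(A)_{k+1}(\eps^2-\frac12+k\kappa)+O(1/n)$. Since $\eps^2+\kappa=1$, we obtain
\[
u_1=A+\frac{A(\eps^2-1/2)}n+O(n^{-2}),\qquad n\Phi=u_2-Au_1=u_1+\frac{A(A+1)}{2n}+O(n^{-2}).
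\]
Terms that are linear in $A$ do not contribute to $\delta^2$. Hence $n^2\delta^2\Phi=1+O(1/n)$, which proves the claim.

Now suppose that $s\ge2$ and $1/\eps\ge1+C_d/s$, with $C_d\ge4n_0$. Then $\kappa\ge1-\eps\ge C_d/(s+C_d)$, and so $n\ge\frac14\min(s,C_d)$. This settles the range $s\ge4n_0$.

On the compact set $2\le s\le4n_0$, $0\le\eps\le1$, the quantity $\delta^2\Phi$ is continuous, and it is positive at $\eps=0$ by \eqref{lim}. So it is positive for $\eps\le\eps_1$, with some $\eps_1=\eps_1(d)\in(0,1)$. It remains to take $C_d=4n_0/\eps_1$.
\end{proof}

\section{Loss of positivity for large $s$}\label{sec_large}

We now allow arbitrary semi-axes.

\begin{theorem}\label{thm_large}
Let $d\ge2$. If the ellipsoid $E$ is not a ball, then there is $s_0$ such that {\bf (P)} fails for all $s\ge s_0$. Consequently, balls are the only ellipsoids that satisfy {\bf (P)} for an unbounded set of orders.
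\end{theorem}

Let $k$ be the number of indices with $a_i=1$, and let $m=d-k\ge1$. We write $\eta=(\theta_{k+1},\dots,\theta_d)$ and, for $i>k$,
\[
\kappa_i=1-a_i^{-2}\in(0,1),\qquad \tau_i=\kappa_i^{-1}-1>0 .
\]
In this section, sums over $i$ or $l$ run from $k+1$ to $d$. For $\gamma>0$ consider the weight
\[
w_\gamma(\eta)=\Big(1-\sum_i\kappa_i\eta_i^2\Big)^s(1-|\eta|^2)^{\gamma-1}
\]
on the unit ball of $\R^m$. Let $\Pi_j^\gamma$ be the projection onto its orthogonal polynomials of degree $j$, and set
\[
\Lambda_\gamma=\sum_{j\ge0}j(j+2s+m+2\gamma-2)\Pi_j^\gamma .
\]
The theorem will follow from the next lemma.

\begin{lemma}\label{lem_F}
For fixed $\gamma>0$ and $E$, as $s\to\infty$,
\[
F(\gamma):=(\Lambda_\gamma\eta_d^4)(0)=\frac{6(1-\gamma)\tau_d^2}{\kappa_d^2\,s^3}+O(s^{-4}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_large}]
The images of $\Psi\rd\theta$ and $\theta_1^2\Psi\rd\theta$ under $\theta\mapsto\eta$ are proportional to $w_{k/2}$ and $w_{k/2+1}$. Let $Y$ be a polynomial of degree at most $j$ on $S$. Its average over $\{\eta=\text{const}\}$ is a polynomial in $\eta$ of degree at most $j$. The average of $\theta_1Y$ is $1-|\eta|^2$ times a polynomial of degree at most $j-1$. It follows that, for any polynomial $h(\eta)$,
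\[
\Pi_jh=\Pi_j^{k/2}h,\qquad \Pi_{j+1}(\theta_1h)=\theta_1\Pi_j^{k/2+1}h .
\]
Comparing eigenvalues, we get
\[
\Lambda h=\Lambda_{k/2}h,\qquad \Lambda(\theta_1h)=\theta_1\big(2\nu-1+\Lambda_{k/2+1}\big)h .
\]
Take $g=(1-\theta_1)\theta_d^4$, which is nonnegative and vanishes to order six at $e_1$. By Lemma \ref{lem_F},
\[
\Lambda g(e_1)=F(k/2)-F(k/2+1)=\frac{6\tau_d^2}{\kappa_d^2\,s^3}+O(s^{-4}).
\]
This is positive for large $s$, and Corollary \ref{cor_test} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_F}]
\emph{Step 1: reduction to formal series.} Put $t=1/s$, $\xi_i=\sqrt{2s\kappa_i}\,\eta_i$ and $G(\xi)=\sum_i\xi_i^2/(2\kappa_i)$. The weight becomes
\[
w=(1-t|\xi|^2/2)^{1/t}(1-tG)^{\gamma-1}\quad\text{on }\{tG<1\}.
\]
Its Taylor series in $t$ is $e^{-|\xi|^2/2}(1+tW_1+t^2W_2+\cdots)$ with polynomials $W_j$. Each moment of $w$ has an asymptotic expansion as $t\to0$, obtained by integrating this series term by term over $\R^m$. Indeed, Taylor's formula applies for $|\xi|\le t^{-1/8}$. The rest of the domain contributes $O(t^N)$ for every $N$, because $(1-t|\xi|^2/2)^{1/t}\le e^{-|\xi|^2/2}$ and $\gamma>0$.

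On polynomials of degree at most four, the matrices of the $\Pi_j^\gamma$ are rational functions of finitely many moments. Their denominators are Gram determinants, which do not vanish at $t=0$. We may therefore compute with formal series in $t$. In that setting, integration by parts produces no boundary terms. Adjoints and symmetry refer to the formal weight $w$.

\emph{Step 2: comparison with a differential operator.} Let
\[
\cD=-2s\Delta+(\xi\cdot\nabla)^2+(2s+m+2\gamma-2)\,\xi\cdot\nabla .
\]
On polynomials of degree $j$, both $\cD$ and $\Lambda_\gamma$ act as multiplication by $j(j+2s+m+2\gamma-2)$, up to terms of lower degree. Hence
\[
R=\Lambda_\gamma-\cD-2(\gamma-1)\sum_i\tau_i\partial_i^2
\]
strictly lowers the degree. Also $(R\xi_d^4)(0)=(\Lambda_\gamma\xi_d^4)(0)$.

The logarithmic derivatives of $w$ are
\[
\ell_i=\partial_i\log w=-\frac{\xi_i}{1-t|\xi|^2/2}-\frac{(\gamma-1)t\,\xi_i}{\kappa_i(1-tG)} .
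\]
Using $\xi\cdot\nabla G=2G$ and $\partial_iG-\xi_i=\tau_i\xi_i$, one finds that the symmetric operator $\cS=-w^{-1}\operatorname{div}\big(w(2sI-\xi\otimes\xi)\nabla\,\cdot\,\big)$ satisfies
\[
\cS=\cD+\frac{2(\gamma-1)}{1-tG}\sum_i\tau_i\xi_i\partial_i .
\]
The operators $\Lambda_\gamma$ and $\partial_i^2+\ell_i\partial_i$ are symmetric as well. So $R-2(\gamma-1)X$ is symmetric, where
\begin{gather*}
X=\sum_i\tau_i\Big(\frac{\xi_i}{1-tG}+\ell_i\Big)\partial_i=tX_1+O(t^2),\\
X_1=\sum_i\tau_i\Big(\frac12\sum_l\tau_l\xi_l^2-\frac{\gamma-1}{\kappa_i}\Big)\xi_i\partial_i .
\end{gather*}
If $h$ is in the range of $\Pi_j^\gamma$ and $\deg h'<j$, then $\langle h,Rh'\rangle=0$. Consequently
\[
\langle Rh,h'\rangle=2(\gamma-1)\big(\langle Xh,h'\rangle-\langle h,Xh'\rangle\big).
\]
These pairings determine $R$, since $R$ lowers the degree. Thus
\begin{equation}\label{Rexp}
R=2(\gamma-1)\,t\,K_-+O(t^2).
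\end{equation}
Here $K=X_1-X_1^\dagger$, the dagger is the adjoint for the Gaussian weight, and $K_-$ is the part of $K$ that strictly lowers the Hermite degree.

\emph{Step 3: evaluation.} We have $\xi_i=\partial_i+\partial_i^\dagger$, and $\partial_i$ and $\partial_i^\dagger$ lower and raise the Hermite degree by one. Write $K$ as a combination of monomials $(\partial^\dagger)^{\mathbf b}\partial^{\mathbf a}$ with $|\mathbf a|+|\mathbf b|\le4$. Then $K_-$ consists of the terms with $|\mathbf b|<|\mathbf a|$. Among these, only two give a nonzero value on $\xi_d^4$ at the origin:
\[
(\partial_d^4\xi_d^4)(0)=24,\qquad(\partial_d^\dagger\partial_d^3\xi_d^4)(0)=-24 .
\]
Their coefficients come from the term $\frac12\tau_d^2\xi_d^3\partial_d$ of $X_1$. Up to monomials of lower order, that term contributes to $K$
\[
\frac{\tau_d^2}2(\partial_d+\partial_d^\dagger)^3(\partial_d-\partial_d^\dagger)=\frac{\tau_d^2}2\big(\partial_d^4+2\partial_d^\dagger\partial_d^3-2(\partial_d^\dagger)^3\partial_d-(\partial_d^\dagger)^4\big).
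\]
Hence $(K_-\xi_d^4)(0)=-12\tau_d^2$. By \eqref{Rexp}, $(\Lambda_\gamma\xi_d^4)(0)=24(1-\gamma)\tau_d^2t+O(t^2)$. Dividing by $(2s\kappa_d)^2$ finishes the proof.
\end{proof}

\section{Positivity for nearly circular ellipses}\label{sec_pos}

\begin{theorem}\label{thm_pos}
There is an absolute constant $c>0$ such that {\bf (P)} holds for $d=2$, every $s>1$, and $a_2\le1+c/s$.
\end{theorem}

\begin{remark}
Let $a_*(s)$ be the infimum of the axis ratios of the ellipses for which {\bf (P)} fails. Theorems \ref{thm_flat} and \ref{thm_pos} give
\[
\frac cs\le a_*(s)-1\le\frac{C_2}s\qquad\text{for all }s\ge2 .
\]
\end{remark}

We identify $\R^2$ with $\mathbb C$. We write $z$ for points of $\overline B$ and $\zeta,\zeta'$ for points of $S$, and we integrate over $S$ with normalized arclength. Let
\[
b=\frac{a_2-1}{a_2+1},\qquad \delta=sb,\qquad D(w)=(1+bw)^s,\qquad h(w)=\frac1{D(w)}=\sum_{n\ge0}h_nw^n .
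\]
Up to a positive factor, which does not affect $\Pi_j$ or $P$, we have $\Psi(\zeta)=|D(\zeta^2)|^2$. We assume that $\delta$ is small. Throughout this section, all implied constants are absolute. In particular they do not depend on $s$.

For functions of $w$ on the unit circle we use the Banach algebra norms $\|v\|_r=\sum_{n\in\mathbb Z}|\hat v(n)|r^{|n|}$. The binomial series gives
\begin{equation}\label{Dsmall}
\|D-1\|_8,\ \|h-1\|_8\le(1-8b)^{-s}-1=O(\delta).
\end{equation}

We first describe the projections $\Pi_j$. The argument is Baxter's finite section method \cite{Bax}.

\begin{lemma}\label{lem_szego}
The kernel of $\Pi_j$ with respect to the weight $\Psi(\zeta)$ is $\sum_{m+n=j}b_{m,n}(\zeta)\,\zeta'^m\bar\zeta'^n$, where
\[
b_{m,n}(\zeta)=h_n\bar\zeta^{\,m+n}h(\zeta^2)+h_m\zeta^{m+n}h(\bar\zeta^2)-\mathbf 1_{\{m=n=0\}}+e_{m,n}(\zeta),
\]
and the $e_{m,n}$ are continuous functions with $|e_{m,n}|=O(\delta\,8^{-m-n})$.
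\end{lemma}

\begin{proof}
For $j=0$ this follows from $\Psi=1+O(\delta)$, so let $j\ge1$. By \eqref{Dsmall}, $\||D|^2-1\|_1\le1/2$. Hence the Toeplitz matrix of $|D|^2$ of size $j+1$ has an inverse of norm at most $2$ on $\ell^1$. So there is a unique real polynomial $h^{(j)}$ of degree at most $j$ such that the Fourier coefficients of $|D|^2h^{(j)}$ with indices $0,1,\dots,j$ are $1,0,\dots,0$.

The function $|D|^2h=\overline D$ has these same coefficients. Comparing $h^{(j)}$ with the truncation of $h$ at degree $j$, we get
\begin{equation}\label{baxter}
\|h^{(j)}-h\|_1\le4\sum_{n>j}|h_n|=O(\delta8^{-j}).
\end{equation}
Put $Y_j(\zeta)=\zeta^jh^{(j)}(\bar\zeta^2)$. By construction, $Y_j$ is $\Psi$-orthogonal to $\zeta^{j-2n}$ for $1\le n\le j$. So $Y_j$ and $\overline{Y_j}$ belong to the range of $\Pi_j$, which has dimension two. By \eqref{baxter} and \eqref{Dsmall},
\begin{gather*}
\int_S\Psi|Y_j|^2=1+O(\delta8^{-j}),\\
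\int_S\Psi Y_j^2=\int_S\zeta^{2j}D(\zeta^2)h(\bar\zeta^2)+O(\delta8^{-j})=O(\delta8^{-j}).
\end{gather*}
Thus the Gram matrix of $Y_j,\overline{Y_j}$ is $I+O(\delta8^{-j})$. The kernel of $\Pi_j$ is therefore $2\Re\big(Y_j(\zeta')\overline{Y_j(\zeta)}\big)$, up to errors of size $O(\delta8^{-j})$ in its coefficients. A further use of \eqref{baxter} gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pos}]
We check condition (iii) of Proposition \ref{prop_equiv} by comparing the kernel of $P$ with the classical Poisson kernel
\[
P_0(z,\zeta)=\frac{\rho}{|1-z\bar\zeta|^2},\qquad \rho=1-|z|^2 .
\]
We will use that $\rho\le2|1-z\bar\zeta|\le4$.

By \eqref{Q},
\[
R_{m,n}(z):=Q_{s-1}(z^m\bar z^n)=\sum_k\binom mk\binom nk\frac{k!}{(s)_k}(-\rho)^kz^{m-k}\bar z^{n-k}.
\]
The inequality $k!/(s)_k\le1$ makes all the following estimates uniform in $s$. It gives
\begin{equation}\label{Rmn}
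|R_{m,n}-z^m\bar z^n|\le2^{m+n}\rho\le2^{m+n+2}P_0,\qquad \sum_m|R_{m,n}|\le\frac{3^n}{1-|z|}.
\end{equation}
Summing over $m$, we find for $|z|<1$
\[
F_n:=\sum_m\bar\zeta^mR_{m,n}=\sum_{k=0}^n\binom nk\frac{k!}{(s)_k}\frac{(-\rho\bar\zeta)^k\bar z^{n-k}}{(1-z\bar\zeta)^{k+1}} .
\]
The terms with $k\ge1$ add up to at most $3^nP_0$ in modulus. For the term $k=0$ we use
\[
\bar z^n-\bar\zeta^n=(\bar z-\bar\zeta)\sigma_n,\quad \sigma_n=\sum_{i=0}^{n-1}\bar z^i\bar\zeta^{\,n-1-i},\qquad \frac{\bar z-\bar\zeta}{1-z\bar\zeta}=\bar z-\frac{\bar\zeta\rho}{1-z\bar\zeta}.
\]
We obtain
\begin{equation}\label{Fn}
F_0=\frac1{1-z\bar\zeta},\qquad F_n=\frac{\bar\zeta^n}{1-z\bar\zeta}+\bar z\sigma_n+O(3^nP_0)\quad(n\ge1).
\end{equation}

By \eqref{P}, Lemma \ref{lem_szego} and \eqref{Rmn}, we have $Pg(z)=\int_S\mathsf P(z,\zeta)g(\zeta)\Psi(\zeta)$ for $|z|<1$. The real kernel $\mathsf P$ is given by the absolutely convergent series
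\[
\mathsf P=\sum_{m,n}b_{m,n}R_{m,n}=2\Re\Big(h(\zeta^2)\sum_nh_n\bar\zeta^nF_n\Big)-1+\sum_{m,n}e_{m,n}R_{m,n}.
\]
Now insert \eqref{Fn} and \eqref{Rmn}. Since $h(\zeta^2)h(\bar\zeta^2)=1/\Psi$ and $2\Re\,(1-z\bar\zeta)^{-1}=1+P_0$, we arrive at
\begin{equation}\label{Pdec}
\mathsf P=\frac{P_0}\Psi+O(\delta)P_0+\Theta,
\end{equation}
where
\[
\Theta(z,\zeta)=\frac1\Psi-1+2\Re\Big(h(\zeta^2)\sum_{n\ge1}h_n\bar\zeta^n\bar z\sigma_n\Big)+\sum_{m,n}e_{m,n}z^m\bar z^n .
\]
By \eqref{Dsmall} and the bound on $e_{m,n}$, the function $\Theta$ is continuous on $\overline B\times S$. It is also Lipschitz in $z$, with constant $O(\delta)$.

We claim that $\Theta=0$ for $|z|=1$. By \eqref{Pdec}, $\int_S|\mathsf P(z,\cdot)|\Psi$ is bounded uniformly in $z$. Also $Pg=g$ on $S$ for polynomials $g$. By density,
\[
\lim_{r\to1}\int_S\mathsf P(r\zeta',\cdot)\,g\,\Psi=g(\zeta')
\]
for every continuous $g$. If $g$ vanishes near $\zeta'$, the terms of \eqref{Pdec} that contain $P_0$ do not contribute to the limit. So $\int_S\Theta(\zeta',\cdot)g\Psi=0$ for all such $g$, and the claim follows by continuity.

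Consequently $|\Theta|=O(\delta)(1-|z|)=O(\delta)P_0$. Then \eqref{Pdec} gives $\mathsf P=(1+O(\delta))P_0$, which is positive if $\delta$ is below an absolute constant. Since $\delta\le s(a_2-1)/2$, the theorem follows from Proposition \ref{prop_equiv}.
\end{proof}

\appendix

\section{Notation and integral formulas}\label{app}

We write $(a)_k=a(a+1)\cdots(a+k-1)$, and $J_\mu$ for the Bessel function of the first kind. The Fourier transform is $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}\rd x$. For $\mu>-1$,
\begin{equation}\label{FTrho}
\widehat{\rho_+^\mu}(\xi)=(2\pi)^{d/2}2^\mu\Gamma(\mu+1)\frac{J_{\mu+d/2}(|\xi|)}{|\xi|^{\mu+d/2}},\qquad\int_B\rho^\mu\rd x=\frac{\pi^{d/2}\Gamma(\mu+1)}{\Gamma(\mu+1+d/2)} .
\end{equation}

Hobson's formula states that, for $Y\in\cH_j$ and a smooth function $F$ of one variable,
\begin{equation}\label{hobson}
Y(\nabla)F(|x|^2)=\sum_{0\le k\le j/2}\frac{2^{j-2k}}{k!}F^{(j-k)}(|x|^2)\,\Delta^kY(x).
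\end{equation}

The Gegenbauer polynomials $C_n^\lambda$ are orthogonal for the weight $(1-t^2)^{\lambda-1/2}$, with $C_0^\lambda=1$. They satisfy
\begin{equation}\label{geg}
(C_n^\lambda)'=2\lambda C_{n-1}^{\lambda+1},\qquad C_n^{\lambda+1}=\sum_{0\le k\le n,\ n-k\text{ even}}\frac{k+\lambda}\lambda\,C_k^\lambda .
\end{equation}

Finally, for $1/2<\nu<3/2$, integers $j\ge-1$ and $|t|<1$,
\begin{equation}\label{WS}
\int_0^\infty r^{\nu-1}J_{j+\nu}(r)\cos\Big(rt-\frac{j\pi}2\Big)\rd r=2^{\nu-1}\Gamma(\nu)\,C_j^\nu(t).
\end{equation}
The improper integral converges uniformly for $t$ in compact subsets of $(-1,1)$. This is the Weber--Schafheitlin integral \cite[6.699.1--2]{GR}. For these parameters its hypergeometric series terminates when $j\ge0$, and its prefactor vanishes when $j=-1$.

\end{document}
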